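# Multistep Phase Separation of a Binary Mixture in a Ring of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the demixing of two repulsive bosonic species, with unequal parameters, in a ring of $L$ wells. In the semiclassical limit and without tunnelling, we find the ground-state phase diagram for every $L$. It has $2L$ phases, but a sweep of the interspecies repulsion crosses at most one intermediate phase. With tunnelling, every non-uniform ground state has a single domain of each species. Our main result concerns mixtures of a mobile species and a heavy one, which demix in at least $2L-5$ steps. The heavy domain loses one site at a time, at couplings that we determine analytically, and passes through a chiral phase between consecutive sizes. The number of intermediate phases is therefore unbounded in $L$. We also show that the quantum ground state concentrates on the semiclassical configurations, and we bound its interspecies entanglement from below.

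## 1. Introduction

Two condensates that repel each other strongly enough separate in space. In a trap made of a few wells, the route to separation depends on the number of wells. Twin species demix in one step in a dimer [1]. Penna and Richaud showed that in a ring trimer they pass through an intermediate phase, in which only one well is mixed [2, 3]. They left open the ground state of rings with $L>3$ and the treatment of unequal species, and they expected larger geometries to have several intermediate phases.

Later work gave the zero-tunnelling phase diagram of unequal species for $L=3$ [4] and $L=4$ [5], by explicit enumeration of configurations. The comparison of these cases in [5] suggested that repulsive mixtures have no transition mechanism extending to all $L$. The available results for general $L$ concern the linear stability of the mixed state [6] and attractive mixtures [7].

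Here we treat all $L\ge3$. Section 2 solves the problem without tunnelling and shows that, in this limit, the expected proliferation of intermediate phases does not occur. Section 3 proves that it does occur when the two species tunnel at very different rates. Section 4 turns to the quantum ground state.

Several ingredients come from elsewhere. Rearrangement by reflections is a classical tool, also on discrete circles [8]. The attraction that a condensate induces between lattice impurities is described in [9]. Exchanges of stability between site-centred and bond-centred solitons are known in discrete nonlinear Schrödinger equations [10, 11]. Special couplings at which a localized profile slides freely around a small ring were found for threshold-linear neural networks with a cosine kernel [12]. To our knowledge, the phase diagram for general $L$ and the cascade of global ground states are new.

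## 2. The binary mixture in an $L$-site ring

Let $a_j$ and $b_j$ annihilate a boson of either species at site $j\in\mathbb Z_L$. Write $n_j=a_j^\dagger a_j$ and $m_j=b_j^\dagger b_j$. The Bose–Hubbard Hamiltonian is

$$
\hat H=\sum_j\Big[-T_a(a_{j+1}^\dagger a_j+\mathrm{h.c.})-T_b(b_{j+1}^\dagger b_j+\mathrm{h.c.})+\frac{U_a}{2}n_j(n_j-1)+\frac{U_b}{2}m_j(m_j-1)+Wn_jm_j\Big], \tag{1}
$$

with $U_a,U_b,W>0$ and $T_a,T_b\ge0$. The totals $N=\sum n_j$ and $M=\sum m_j$ are conserved.

The continuous variable picture (CVP) [2, 4] treats $x_j=n_j/N$ and $y_j=m_j/M$ as probability vectors. In units of $U_aN^2$, and up to a constant, the effective potential is

$$
V(x,y)=\tau_aK(x)+\tfrac12|x|^2+\alpha\beta\,x\cdot y+\beta^2\big[\tau_bK(y)+\tfrac12|y|^2\big]. \tag{2}
$$

Here

$$
K(x)=\sum_j(\sqrt{x_{j+1}}-\sqrt{x_j})^2=2-2\sum_j\sqrt{x_jx_{j+1}}
$$

is convex, with values in $[0,2]$, and

$$
\alpha=\frac{W}{\sqrt{U_aU_b}},\qquad \beta=\frac MN\sqrt{\frac{U_b}{U_a}},\qquad \tau_a=\frac{T_a}{U_aN},\qquad \tau_b=\frac{T_b}{U_bM}.
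$$

A *minimizer* always means a global minimizer. Section 4 justifies the passage from (1) to (2).

The potential is invariant under the rotations and reflections of the ring. A non-uniform configuration is *mirror-symmetric* if some reflection fixes it, and *chiral* otherwise. An *arc* is a non-empty proper set of consecutive sites. The axis of a reflection divides the sites that it moves into two *sides*.

### 2.1. CVP approach at vanishing tunnelling

Let $\tau_a=\tau_b=0$. For $\alpha<1$ the potential is strictly convex, so its only minimizer is uniform. To describe $\alpha>1$, put

$$
\beta_p=\frac{L-p}{p}\quad(1\le p\le L),\qquad \beta_0=\infty .
$$

**Theorem 1.** *Let $\tau_a=\tau_b=0$ and $\alpha>1$.*

*(i) Partially demixed phase $P_p$. Let $0\le p\le L-1$ and $q=L-1-p$, and suppose that*

$$
\alpha\beta_{p+1}<\beta<\beta_p/\alpha. \tag{3}
$$

*The minimizers are the configurations with $p$ sites holding only species a, $q$ sites holding only species b, and one mixed site with*

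$$
x_*=\frac{q+1-p\alpha\beta}{\Delta},\qquad y_*=\frac{(p+1)\beta-q\alpha}{\beta\Delta},\qquad \Delta=(p+1)(q+1)-pq\alpha^2 . \tag{4}
$$

*The rest of each species is shared equally among its pure sites.*

*(ii) Fully demixed phase $D_p$. Suppose that (3) holds for no $p$. Exclude also the $L-2$ points $\alpha^2=\beta_p/\beta_{p+1}$, $\beta^2=\beta_p\beta_{p+1}$, with $1\le p\le L-2$. The minimizers are the configurations with species a spread evenly over $p$ sites and species b spread evenly over the other $L-p$, where $1\le p\le L-1$ satisfies*

$$
\beta_p\beta_{p+1}\le\beta^2\le\beta_{p-1}\beta_p . \tag{5}
$$

*Proof.* With $X=x$ and $Y=\beta y$ we have $V=\frac12|X|^2+\frac12|Y|^2+\alpha X\cdot Y$. At a minimizer there are multipliers $\mu_a,\mu_b>0$ such that

$$
X_j+\alpha Y_j\ge\mu_a,\qquad Y_j+\alpha X_j\ge\mu_b, \tag{6}
$$

with equality where $X_j>0$ and where $Y_j>0$, respectively. Hence no site is empty, and all pure sites of one species are equally populated.

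If two sites $i,j$ were mixed, the variation $\delta X=-\delta Y=t(e_i-e_j)$ would change $V$ by $2t^2(1-\alpha)<0$. So at most one site is mixed.

Suppose that one site is mixed, with populations $X_*,Y_*>0$, and that $p$ sites hold only species a. Normalization and (6) give

$$
(p+1)X_*+p\alpha Y_*=1,\qquad q\alpha X_*+(q+1)Y_*=\beta . \tag{7}
$$

If $pq=0$, then $\Delta=L$. If $pq>0$, vary $X_*$ and $Y_*$ and compensate evenly on the pure sites. The second variation is

$$
(1+1/p)\,\delta X_*^2+(1+1/q)\,\delta Y_*^2+2\alpha\,\delta X_*\delta Y_* , \tag{8}
$$

so minimality requires $\Delta\ge0$. For $\Delta=0$, system (7) is solvable only at an excluded point. For $\Delta>0$ its solution is (4), which is positive exactly when (3) holds. The regions (3) are disjoint, because they lie in the disjoint strips $\beta_{p+1}<\beta<\beta_p$.

Suppose instead that no site is mixed and that species a occupies $r$ sites. Then (6) becomes

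$$
\beta_r/\alpha\le\beta\le\alpha\beta_r . \tag{9}
$$

Under (3), the first of these inequalities fails for $r\le p$ and the second fails for $r\ge p+1$. Only configuration (4) remains, which proves (i).

In case (ii) no minimizer has a mixed site. We need only compare the energies $e_r=\frac12[1/r+\beta^2/(L-r)]$. The difference $e_{r+1}-e_r$ has the sign of $\beta^2-\beta_r\beta_{r+1}$, which gives (5). ∎

There are thus $2L$ phases: one uniform, $L$ partially demixed and $L-1$ fully demixed. In the coordinates $(\log\alpha,\log\beta)$, the regions $P_p$ form a row of triangles based on the line $\alpha=1$, the first and last being unbounded. For $L=3$ and $\beta\le1$ we recover the four phases of [4].

Now fix $\beta$ and increase $\alpha$. If $\beta_{p+1}<\beta<\beta_p$, there are exactly two transitions, at

$$
\alpha=1\qquad\text{and}\qquad\alpha=\min\{\beta/\beta_{p+1},\ \beta_p/\beta\}.
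$$

If $\beta=\beta_p$, there is only one. In particular, twin species demix in one step on even rings. On odd rings they demix in two steps, the second at $W/U=(L+1)/(L-1)$, which equals $2$ for the trimer.

### 2.2. Single-domain structure at non-zero tunnelling

Theorem 1 leaves the arrangement of the sites free. Tunnelling removes this freedom.

**Lemma 1.** *Let $f$ be a real vector on the ring. Suppose that some set $\{j:f_j>c\}$ is not an arc, not empty and not the whole ring. Then there are a reflection $R$ and two adjacent sites, on the same side of $R$, at which $f-Rf$ has strictly opposite signs.*

*Proof.* There are sites $i\ne j$ with $f_i\le c<f_{i+1}$ and $f_j\le c<f_{j+1}$. Take $R:n\mapsto i+j+1-n$. Then

$$
(f-Rf)_j=f_j-f_{i+1}<0,\qquad (f-Rf)_{j+1}=f_{j+1}-f_i>0 .
$$

So $R$ fixes neither $j$ nor $j+1$. It does not exchange them, since $i\neq j$. They therefore lie on the same side. ∎

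**Theorem 2.** *Let $\tau_a,\tau_b>0$, and let $(x,y)$ be a minimizer. Every non-empty proper set $\{x_j>c\}$ or $\{y_j>c\}$ is an arc, and $(x_i-x_j)(y_i-y_j)\le0$ for all $i,j$. A non-uniform minimizer has $L$ images under the ring symmetries if it is mirror-symmetric, and $2L$ if it is chiral.*

*Proof.* Fix a reflection $R$ and one of its sides. In each pair $\{j,Rj\}$, move the larger value of $x$ and the smaller value of $y$ to that side. The norms $|x|$ and $|y|$ are unchanged.

The overlap $x\cdot y$ does not increase. It decreases strictly if $(x_j-x_{Rj})(y_j-y_{Rj})>0$ for some $j$.

In $K(x)$, the total contribution of the bonds that touch or cross the axis is unchanged. The other bonds come in mirror pairs, and for each pair the sum $\sqrt{x_jx_{j+1}}+\sqrt{x_{Rj}x_{R(j+1)}}$ does not decrease. It increases strictly if $x-Rx$ has strictly opposite signs at $j$ and $j+1$. The same holds for $K(y)$.

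None of these strict improvements is possible at a minimizer. Lemma 1 then gives the first claim. The second follows because any two sites are exchanged by some reflection. Finally, no non-trivial rotation preserves an arc, so a non-uniform minimizer is fixed by at most one reflection and by no such rotation. ∎

We shall perturb minimizers twice, so we record the standard tool. Call a minimizer of a potential without hopping terms *nondegenerate* if two conditions hold:

- the Hessian is positive definite on the admissible variations of the non-zero populations;
- the first-order inequalities for the zero populations are strict.

The amplitudes $\sqrt{x_j}$ and $\sqrt{y_j}$ may be allowed to range over whole unit spheres, since replacing amplitudes by their moduli does not raise the energy. In these variables the potential is smooth, hopping included, and the two conditions say that its Hessian is positive definite. Compactness and the implicit function theorem give the following.

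**Continuation principle.** *Suppose that all minimizers are nondegenerate at some parameter values. For nearby values, each of them has exactly one nearby critical point, which inherits its ring symmetries. Every minimizer is one of these critical points.*

**Corollary 1.** *Let $(\alpha,\beta)$ be interior to $P_p$ or $D_p$, and let $\tau_a,\tau_b>0$ be small enough. The minimizers are then the images of one configuration. They are chiral, and number $2L$, in $P_p$ with $1\le p\le L-2$. In the other cases they are mirror-symmetric and number $L$.*

*Proof.* In $P_p$ we have $\Delta>0$, so the Hessian condition follows from (8). The inequalities in (6) for the zero populations hold with margins $(\alpha^2-1)X_*$ and $(\alpha^2-1)Y_*$. In the interior of $D_p$ the Hessian condition is immediate, and (9) is strict because it holds on an open set. So the continuation principle applies.

A pure site holds more of its species than any site of another kind. By Theorem 2, the pure sites of each species must therefore form an arc. Such arrangements make up one symmetry orbit, which is chiral exactly when all three kinds of site occur. ∎

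## 3. The heavy–light mixture in an $L$-site ring

At $\alpha=1$ and zero tunnelling, every configuration with constant $x_j+\beta y_j$ is a minimizer. We now show that the mobility of one species can split this degenerate transition into a long sequence.

### 3.1. CVP approach to the multistep demixing transition

Let $\tau_a>0$ and define

$$
\sigma=\frac{2}{L\tau_a},\qquad g=\sigma\alpha^2,\qquad \varepsilon=\beta\sqrt\sigma .
$$

Only $g$ depends on $W$. We take $\tau_b$ and $\varepsilon$ small, which covers two situations:

- species b is a heavy minority and $\tau_a>0$ is arbitrary;
- the asymmetry $\beta$ is arbitrary and species a is very mobile, so that $\sigma$ is close to $0$.

The second includes mixtures with $N=M$ and $U_a=U_b$, whose species differ only in their hopping amplitudes.

Define $\eta\ge0$ by $2\cosh\eta=2+\sigma$. For $2\le k\le L-1$, let $\theta_k$ be the root in $(\pi/k,\,2\pi/(k+1)]$ of

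$$
\frac{\sin\frac{(k+1)\theta}{2}}{\sin\frac{(k-1)\theta}{2}}=\frac{\sinh\frac{(L-k-1)\eta}{2}}{\sinh\frac{(L-k+1)\eta}{2}} . \tag{10}
$$

At $\sigma=0$ the right-hand side means $(L-k-1)/(L-k+1)$. Put

$$
\gamma_k=\sigma+2-2\cos\theta_k,\qquad \gamma_1=\infty .
$$

Lemma 2 below shows that the root exists and is unique, and that $\gamma_{L-1}<\dots<\gamma_2$. The condition $g=\gamma_k$ is equivalent to $W=W_k$, where

$$
W_k^2=U_aU_b\big[1+L\tau_a(1-\cos\theta_k)\big]. \tag{11}
$$

**Theorem 3.** *Fix $L\ge3$ and $\sigma_0\ge0$, and evaluate the $\gamma_k$ at $\sigma_0$.*

*(a) Let $g_0>0$ differ from every $\gamma_k$, and let $(\sigma,g,\varepsilon,\tau_b)$ be close enough to $(\sigma_0,g_0,0,0)$.*

- *If $g_0<\gamma_{L-1}$, the only minimizer is uniform.*
- *If $\gamma_{k+1}<g_0<\gamma_k$ with $1\le k\le L-2$, there are exactly $L$ minimizers, the translates of one mirror-symmetric configuration. In the limit, species b occupies an arc of exactly $k$ sites. We call this phase $S_k$.*

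*(b) There is $\tau_*>0$ with the following property. For every $0<\tau_b<\tau_*$ and all $(\sigma,\varepsilon)$ close enough to $(\sigma_0,0)$, the $W$ axis contains $2L-4$ disjoint open intervals. On these, in increasing order, all minimizers are of the types*

$$
\text{uniform},\quad S_{L-2},\quad\text{chiral},\quad S_{L-3},\quad\text{chiral},\quad\dots,\quad\text{chiral},\quad S_1 .
$$

*In particular, the symmetry of the ground state changes at least $2L-5$ times as $W$ grows.*

The first threshold has $\theta_{L-1}=2\pi/L$ and is the linear instability of the mixed state at $\tau_b=0$ (compare [4, 6]). The other thresholds are not visible in that stability analysis. For $L=4$, for example,

$$
\frac{W_3^2}{U_aU_b}=1+4\tau_a,\qquad \frac{W_2^2}{U_aU_b}=1+6\tau_a-\frac{4\tau_a^2}{1+6\tau_a}.
$$

All the $W_k$ tend to $\sqrt{U_aU_b}$ as $\tau_a\to0$, which is why the cascade is absent from Theorem 1.

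The proof starts by eliminating species a. Write $x_j=1/L+\varepsilon\zeta_j$, with $\sum\zeta_j=0$. Then $V=\mathrm{const}+\beta^2F$, exactly, where

$$
F(\zeta,y)=\frac2L\sum_j\frac{(\zeta_{j+1}-\zeta_j)^2}{(\sqrt{x_j}+\sqrt{x_{j+1}})^2}+\frac\sigma2|\zeta|^2+\sqrt g\,\zeta\cdot y+\frac12|y|^2+\tau_bK(y). \tag{12}
$$

Let $(\Lambda f)_j=2f_j-f_{j+1}-f_{j-1}$, and let $\lambda_1=2-2\cos(2\pi/L)$ be the smallest non-zero eigenvalue of $\Lambda$.

The denominators in (12) are at most $2$, so the first term is at least $\lambda_1|\zeta|^2/L$. Comparison with $\zeta=0$ shows that every minimizer has $|\zeta|\le L\sqrt g/\lambda_1$. We may therefore confine $\zeta$ to a fixed ball. For small $\varepsilon$, the function $F$ is smooth there in $\zeta$, in the amplitudes $\sqrt{y_j}$ and in the parameters, including at $\varepsilon=0$ and $\sigma=0$.

At $\varepsilon=0$ the terms involving $\zeta$ are $\frac12\zeta\cdot(\Lambda+\sigma)\zeta+\sqrt g\,\zeta\cdot y$. Let $G$ be the inverse of $\Lambda+\sigma$ on zero-sum vectors, extended by zero on constants. Minimizing over $\zeta$ gives $\zeta=-\sqrt g\,Gy$ and leaves

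$$
Q(y)+\tau_bK(y),\qquad Q(y)=\tfrac12|y|^2-\tfrac g2\,y\cdot Gy . \tag{13}
$$

Thus on-site repulsion competes with the attraction induced by species a. We first find all minimizers of $Q$.

### 3.2. Collapse of the sliding mode at the critical points

Each arc $A$ is preserved by exactly one reflection $R_A$. We call $f$ *odd on $A$* if it is supported in $A$ and $R_Af=-f$. Such vectors have zero sum, and they shift population from one half of the arc to the other.

We need one positivity fact. For any reflection $R$, represent the $R$-odd vectors by their values on one side. Then $\Lambda+\sigma$ becomes a positive definite tridiagonal matrix with off-diagonal entries $-1$. The inverse of such a matrix has strictly positive entries, so

$$
\text{on $R$-odd vectors, $G$ is a matrix with strictly positive entries.} \tag{14}
$$

**Lemma 2.** *For $2\le k\le L-1$, equation (10) has exactly one root in the stated interval. For every arc $A$ of $k$ sites,*

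$$
\frac1{\gamma_k}=\max\Big\{\frac{f\cdot Gf}{|f|^2}: f\neq0\text{ odd on }A\Big\}. \tag{15}
$$

*Moreover, $\sigma+\lambda_1=\gamma_{L-1}<\gamma_{L-2}<\dots<\gamma_2$.*

*Proof.* The left-hand side of (10) equals $1$ at $\theta=\pi/k$ and $0$ at $\theta=2\pi/(k+1)$. The right-hand side lies in $[0,1)$. So a root $\theta$ exists.

Label the sites by their signed position $r$ relative to the centre of $A$, so that $r$ is an integer or a half-integer. Define

$$
\phi_r=\sin\theta r\quad\Big(|r|\le\tfrac{k+1}2\Big),\qquad \phi_r=C\sinh\eta\big(\tfrac L2-r\big)\quad\Big(\tfrac{k-1}2\le r\le L-\tfrac{k-1}2\Big).
$$

For $\sigma=0$, replace $\sinh\eta t$ by $t$. Equation (10) says that, for a suitable $C$, the two formulas agree wherever both apply.

Then $(\Lambda+\sigma)\phi=\gamma f$, where $\gamma=\sigma+2-2\cos\theta$ and $f$ is the restriction of $\phi$ to $A$. Hence $Gf=f/\gamma$ on $A$. Also $f_r>0$ for $0<r\le(k-1)/2$. By (14) and the Perron–Frobenius theorem, $1/\gamma$ is the maximum in (15). This determines $\theta$ uniquely. For $k=L-1$ the root is $2\pi/L$.

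Now let $k\le L-2$ and let $f$ attain (15). The vector $f'_j=f_j+f_{j-1}$ is odd on an arc of $k+1$ sites. Let $\langle\cdot\rangle$ denote the average over the eigenvalues $\lambda$ of $\Lambda$, weighted by the squared Fourier coefficients of $f$. Passing to $f'$ multiplies these weights by $4-\lambda$.

Both $4-\lambda$ and $(\lambda+\sigma)^{-1}$ decrease strictly with $\lambda$. Chebyshev's inequality gives

$$
\frac{f'\cdot Gf'}{|f'|^2}=\frac{\langle(4-\lambda)(\lambda+\sigma)^{-1}\rangle}{\langle4-\lambda\rangle}>\langle(\lambda+\sigma)^{-1}\rangle=\frac1{\gamma_k},
$$

unless $f$ is an eigenvector of $\Lambda$. That is impossible, because an eigenvector vanishing at two adjacent sites is zero. Hence $\gamma_{k+1}<\gamma_k$. ∎

So $\gamma_k$ is the coupling at which a domain of $k$ sites loses its stiffness against sliding.

### 3.3. The shrinking domain

**Proposition 1.** *The minimizers of $Q$ over probability vectors are as follows.*

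*(i) If $g<\gamma_{L-1}$, the only minimizer is uniform, and it is nondegenerate.*

*(ii) If $\gamma_{k+1}<g<\gamma_k$ with $1\le k\le L-2$, there is one minimizer for each arc $A$ of $k$ sites, and there are no others. It has support $A$, is fixed by $R_A$ and is nondegenerate.*

*(iii) If $g=\gamma_k$ with $2\le k\le L-2$, the minimizers form $L$ segments $y^0+tf$, $|t|\le1$, one for each arc $A$ of $k$ sites. Here $R_Ay^0=y^0$ and $f\ne0$ is odd on $A$. The support is $A$ for $|t|<1$, and $A$ minus one end site for $t=\pm1$.*

*Proof.* For $g<\sigma+\lambda_1$, the form $Q$ is positive definite on zero-sum vectors. This proves (i). From now on let $g>\gamma_{L-1}$, and let $y$ be a minimizer.

*Step 1: the support is an arc or the whole ring.* For a reflection $R$, split $y$ into its even part and its odd part $o$. Replace $o$ by the odd vector that equals $|o|$ on a chosen side. This only permutes the entries of $y$. Since $G$ commutes with $R$, (14) shows that $Q$ decreases strictly if $o$ takes both signs on that side. Lemma 1 with $c=0$ gives the claim.

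*Step 2: if the support has $\ell$ sites, then $\ell\le L-2$ and*

$$
\gamma_{\ell+1}\le g\le\gamma_\ell . \tag{16}
$$

A zero-sum vector $f$ supported in the support of $y$ is an admissible variation with either sign. Hence

$$
Q(y+tf)=Q(y)+t^2Q(f),\qquad Q(f)\ge0 . \tag{17}
$$

By (15), this excludes $\ell\ge L-1$ and gives $g\le\gamma_\ell$.

For the other inequality, add a neighbouring site to the support to obtain an arc $A'$. The vector $y'=R_{A'}y$ is another minimizer, and $y-y'$ is non-zero and odd on $A'$. We have

$$
Q\Big(\frac{y+y'}2\Big)=Q(y)-\frac14Q(y-y'). \tag{18}
$$

Minimality forces $Q(y-y')\le0$. By (15), $g\ge\gamma_{\ell+1}$.

*Step 3: proof of (ii).* By (16) and Lemma 2, the support of every minimizer is an arc $A$ of exactly $k$ sites.

Suppose that $Q(f)=0$ in (17) for some $f\ne0$. We could then follow $y+tf$ until an entry vanishes, and obtain a minimizer with smaller support. So $Q$ is positive definite on the zero-sum vectors supported in $A$. The minimizer supported in $A$ is therefore unique, and it is fixed by $R_A$.

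It remains to show that the first-order inequalities outside $A$ are strict. These conditions say that, for some constant $\mu$, the vector $w=\mu+gGy$ equals $y$ on $A$ and is non-positive elsewhere.

Suppose that $w=0$ at a neighbour of $A$, and let $A'$ be $A$ together with that site. Since $g>\gamma_{k+1}$, some $f$ odd on $A'$ has $Q(f)<0$. Choose its sign so that it is non-negative at the added site. Then $y+tf$ is admissible for small $t>0$, and $Q(y+tf)=Q(y)+t^2Q(f)<Q(y)$, a contradiction. So $w<0$ at both neighbours of $A$.

Outside $A$ we have $\Lambda w=-g\,(1/L+\sigma Gy)$. The bracket is positive: it equals $1/L$ if $\sigma=0$, and $\sigma(\Lambda+\sigma)^{-1}y$ if $\sigma>0$. Thus $w$ is convex along the complementary arc. Being negative at both ends, it is negative throughout.

*Step 4: proof of (iii).* By (16), every minimizer has $k$ or $k-1$ occupied sites. In the second case $Q(y-y')\ge0$ in (18), because $g=\gamma_k$. The midpoint $(y+y')/2$ is then a minimizer with $k$ occupied sites. So, by translation, every arc $A$ of $k$ sites is the support of some minimizer $y$.

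By (17), the minimizers supported in $A$ are the probability vectors in $y+\mathcal N$. Here $\mathcal N$ is the null space of $Q$ on the zero-sum vectors supported in $A$, and it contains the odd vector attaining (15).

If $\dim\mathcal N\ge2$, a vertex of this polytope would have at most $k-2$ occupied sites, which is excluded. The polytope is therefore a segment with an odd direction. It is invariant under $R_A$, so its midpoint is fixed by $R_A$. Its endpoints have smaller support, which must be an arc of $k-1$ sites. ∎

The populations in case (ii) are explicit. For $k=1$, all of species b sits on one site. For $k\ge2$, define $\theta\in(0,\pi)$ by $2-2\cos\theta=g-\sigma$. Then $y_r$ is proportional to $\cos\theta r-c$ on $|r|\le(k-1)/2$, with

$$
c=\frac\sigma g\Big[\cos\frac{k\theta}2\cos\frac\theta2-\sin\frac{k\theta}2\sin\frac\theta2\,\coth\frac{(L-k)\eta}2\coth\frac\eta2\Big]. \tag{19}
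$$

To see this, note that $w$ is even and solves $(\Lambda+\sigma)w=gy+\mathrm{const}$. Up to a common non-zero factor, it equals $\cos\theta r-c$ on $A$ and $(g-\sigma)c/\sigma+C\cosh\eta(L/2-r)$ outside $A$. Both formulas hold at $r=(k\pm1)/2$, and eliminating $C$ gives (19). The case $\sigma=0$ is obtained as a limit.

### 3.4. Chiral intermediate phases

*Proof of Theorem 3(a).* At $(\sigma_0,g_0,0,0)$, the function $F$ is strictly convex in $\zeta$, and eliminating $\zeta$ gives $Q$. By Proposition 1(i) and (ii), all minimizers of $F$ are nondegenerate. The continuation principle applies to $F$ in the variables $\zeta$ and $\sqrt{y_j}$.

The continuation of the uniform minimizer is invariant under rotations, so it is uniform. In the other case, the $L$ continuations are mirror-symmetric translates of one another. They have the same energy, so all of them are minimizers. ∎

*Proof of Theorem 3(b).* First take $\sigma=\sigma_0$ and $\varepsilon=0$. Fix $2\le k\le L-2$, and let $y^0+tf$ be one of the segments in Proposition 1(iii). Choose $\nu$ with $\nu\,f\cdot Gf>4$, and set $g=\gamma_k+\nu\tau_b$. The energy (13) becomes

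$$
Q_{\gamma_k}(y)+\tau_bB(y),\qquad B(y)=K(y)-\frac\nu2\,y\cdot Gy,
$$

where $Q_{\gamma_k}$ denotes $Q$ at $g=\gamma_k$.

If $y$ minimizes this energy and $y'$ minimizes $Q_{\gamma_k}$, then $B(y)\le B(y')$. So, as $\tau_b\to0$, every accumulation point of minimizers lies on one of the segments and minimizes $B$ there. Along a segment,

$$
B(y^0+tf)=\mathrm{const}+K(y^0+tf)-\frac\nu2t^2\,f\cdot Gf .
$$

The minimum is not at $t=0$. Indeed, $0\le K\le2$, and our choice of $\nu$ makes the value at $t=1$ lower.

The minimum is not at $t=\pm1$ either. As $t\to1$, the population of one end site vanishes in proportion to $1-t$, while its inner neighbour stays occupied. Hence $K$ contains a term that behaves as $-C\sqrt{1-t}$ with $C>0$, and its other terms are smooth. The derivative of $B$ tends to $+\infty$. The case $t=-1$ is the mirror image.

The minimum is therefore attained only where $0<|t|<1$. There the support is the whole arc $A$, so only $R_A$ could fix the configuration. But $R_A$ sends $t$ to $-t$. All accumulation points are thus chiral. Since the configurations fixed by some reflection form a closed set, all minimizers are chiral for small $\tau_b>0$.

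Now choose a point $g_k$ in each interval $(\gamma_{k+1},\gamma_k)$, and a point $g_{L-1}$ in $(0,\gamma_{L-1})$. Take $\tau_*$ so small that three conditions hold for every $0<\tau_b<\tau_*$:

- part (a) applies at each of these points;
- each coupling $\gamma_k+\nu\tau_b$, with its own $\nu$, lies between $g_k$ and $g_{k-1}$;
- all minimizers at these couplings are chiral.

Fix such a $\tau_b$. By compactness, the property that all minimizers are chiral persists under small changes of $(\sigma,g,\varepsilon)$. By (a), so does the type at each $g_k$.

We obtain one uniform interval, $L-2$ mirror-symmetric intervals and $L-3$ chiral intervals, in the stated order. Consecutive intervals have different symmetry, so a transition lies between each pair. ∎

## 4. Entanglement between the species

We return to Hamiltonian (1), with $T_a,T_b>0$. In the Fock basis it is irreducible and has non-positive off-diagonal entries. Its ground state $\psi_0$ is therefore unique, positive and invariant under the ring symmetries. Let

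$$
EE_{a-b}=-\mathrm{Tr}\,\hat\rho_a\log_2\hat\rho_a,\qquad \hat\rho_a=\mathrm{Tr}_b|\psi_0\rangle\langle\psi_0| .
$$

**Theorem 4.** *Let $N,M\to\infty$ with $\alpha,\beta,\tau_a,\tau_b>0$ fixed. The distribution of $(n_j/N,m_j/M)_j$ in $\psi_0$ concentrates on the minimizers of $V$. If no minimizer is uniform, then*

$$
\liminf EE_{a-b}\ge\log_2L .
$$

*If all minimizers are chiral, then*

$$
\liminf EE_{a-b}\ge\log_2(2L).
$$

*Proof.* Put $\hat h=\hat H/(U_aN^2)+2\tau_a+2\beta^2\tau_b$. In the normalized state proportional to $(\sum\sqrt{x_j}\,a_j^\dagger)^N(\sum\sqrt{y_j}\,b_j^\dagger)^M|0\rangle$, its expectation is $V(x,y)+o(1)$. So the lowest eigenvalue of $\hat h$ is at most $\min V+o(1)$.

Conversely, apply $2\psi\psi'\le\psi^2+\psi'^2$ to the Fock amplitudes of $\psi_0$. This gives

$$
\langle a_{j+1}^\dagger a_j+\mathrm{h.c.}\rangle\le2\Big\langle\sqrt{(n_j+1)(n_{j+1}+1)}\Big\rangle=2N\big\langle\sqrt{x_jx_{j+1}}\big\rangle+O(\sqrt N),
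$$

and likewise for species b. Hence $\langle\hat h\rangle\ge\langle V\rangle-o(1)$, and $\langle V\rangle\to\min V$. Every weak limit $\mathcal P$ of the population distributions is therefore supported on the minimizers. It is also invariant under the ring symmetries.

The potential is strictly convex in $y$ at fixed $x$, and in $x$ at fixed $y$. On the set of minimizers, each of $x$ and $y$ thus determines the other. Their mutual information under $\mathcal P$ consequently equals the Shannon entropy of $\mathcal P$, which is infinite unless $\mathcal P$ is purely atomic.

By Theorem 2, every atom has mass at most $1/L$, or at most $1/(2L)$ in the chiral case. The mutual information is therefore at least $\log_2L$, or $\log_2(2L)$ respectively.

Two standard facts finish the proof. By Holevo's bound [13], the entanglement entropy of a pure bipartite state is at least the mutual information between the outcomes of measurements on its two parts. Mutual information, being a relative entropy, is lower semicontinuous under weak convergence [14]. ∎

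The first bound applies to every phase $S_k$. The second applies to the chiral intervals of Theorem 3 and to the chiral phases of Corollary 1.

## 5. Conclusions and future perspectives

The two-step demixing of the trimer belongs to a pattern valid for every ring. Without tunnelling, at most one site is mixed once $W>\sqrt{U_aU_b}$, and a sweep of $W$ crosses at most one intermediate phase. This determines the ground state for general $L$, as asked in [2], and extends the diagrams of [4, 5].

With a mobile species and a heavy one, the same sweep produces at least $2L-5$ changes of symmetry. The heavy domain shrinks from $L-2$ sites to one, at the limiting couplings (11), with a chiral phase between consecutive sizes. This establishes the multiple intermediate phases anticipated in [3].

Some questions remain open. Theorem 3 requires $\tau_b$ and $\varepsilon$ to be small, and we have not estimated how the admissible range depends on $L$. We have not determined the order of the transitions at $\tau_b>0$, or whether the count $2L-5$ is exact. Theorem 4 gives lower bounds only, and the exact limit of the entanglement should also contain a contribution from fluctuations around each minimizer.
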